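\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\D}{\Delta_f}
\newcommand{\na}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[A short proof of the curvature decay dichotomy]{A short proof of the curvature decay dichotomy for steady Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan and Zhu proved that the curvature of a four dimensional complete non Ricci flat steady gradient Ricci soliton with proper potential function and $R=O(r^{-1})$ is comparable either to $r^{-1}$ or to $e^{-r}$. We give a short proof, based on the elliptic maximum principle and Wang's Harnack inequality, which needs neither a compactness theorem nor derivative estimates. The method also removes the assumption on the Ricci tensor from their dichotomy in higher dimensions, provided the potential function is proper.
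\end{abstract}

\maketitle

\section{Introduction}

A steady gradient Ricci soliton is a connected Riemannian manifold $(M^n,g)$ together with a smooth function $f$, called the potential function, such that
\[
\Ric+\na^2f=0.
\]
All solitons in this note are complete and not Ricci flat. The scalar curvature $R$ is then positive, and the metric can be scaled so that
\be\label{normalization}
R+|\na f|^2=1.
\ee
This normalization is in force in every statement below. We write $r$ for the distance to a fixed point $p_0$, and we call $f$ proper if $\lim_{x\to\infty}f=-\infty$.

The curvature of the Bryant soliton is comparable to $r^{-1}$, and that of the cigar soliton to $e^{-r}$. Munteanu-Sung-Wang asked whether any other rate can occur. In the formulation of \cite{ChanZhu}, their question reads as follows.

\begin{Conj}\cite{MSW}\label{conj}
On a complete non Ricci flat steady gradient Ricci soliton whose curvature tends to zero at infinity, $|\Rm|$ is comparable near infinity either to $r^{-1}$ or to $e^{-r}$.
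\end{Conj}

When $f$ is bounded above and $r|\Rm|$ is small near infinity, exponential decay was obtained in \cite{MSW}, and with the sharp rate by Chan \cite{Chan}. The matching lower bound is due to Chow-Lu-Yang \cite{CLY}. Deng-Zhu \cite{DZ1} confirmed the conjecture when the sectional curvature is nonnegative and $R=O(r^{-1})$. Some extra hypothesis is needed: according to a recent preprint of Han-Hebbar-\v{S}e\v{s}um \cite{HHS}, Conjecture \ref{conj} fails in dimension four for solitons with $\limsup_{x\to\infty}rR/\log r=1$. Under the linear upper bound, Chan-Zhu proved it in dimension four with no condition on the sign of the curvature and no noncollapsing condition. Our purpose is to give a simpler proof of their theorem.

\begin{thm}\cite[Theorem 1.3]{ChanZhu}\label{4dim}
Suppose $(M^4,g,f)$ is a complete non Ricci flat steady gradient Ricci soliton such that $f$ is proper and $R\leq C'(r+1)^{-1}$. Then, for some $C>0$, one of the following holds outside a compact set:
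\be\label{4lin}
C^{-1}r^{-1}\leq|\Rm|\leq Cr^{-1};
\ee
\be\label{4exp}
C^{-1}e^{-r}\leq|\Rm|\leq Ce^{-r}.
\ee
\end{thm}

The proof in \cite{ChanZhu} starts from a sequence of points along which $rR\to0$. Local limits of rescaled Ricci flows and the strong maximum principle, applied along chains of balls, spread the smallness of $rR$ over a sequence of level sets of $f$. A parabolic inequality on the level sets, whose error terms are controlled by Shi's estimates, then gives $rR\to0$ uniformly. Finally, the decay theorems of \cite{Chan} turn this into exponential decay.

We replace these steps by two short arguments. The first is a single application of the elliptic maximum principle (Lemma \ref{max}). It shows that either $R\leq Ce^{f}$, which is already the sharp rate, or the \emph{maximum} of $R$ on $\{-f=\tau\}$ is at least $c/\tau$ for all large $\tau$. The second bounds the \emph{minimum} of $R$ on a level set from below by an explicit function of the maximum (Lemma \ref{harnack}). Here the point is that the soliton equation says that the Bakry-\'Emery tensor vanishes, so that Wang's Harnack inequality \cite{Wang} applies to the weighted heat semigroup.

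As in \cite{ChanZhu}, the dimension enters only through Chan's estimate $|\Rm|\leq CR$ \cite[Theorem 3]{Chan}, of which we include a brief proof. If Shi's estimates are allowed, the same two lemmas give a result in all dimensions.

\begin{thm}\label{ndim}
Suppose $(M^n,g,f)$ is a complete non Ricci flat steady gradient Ricci soliton such that $f$ is proper and $|\Rm|\leq C'(r+1)^{-1}$. Then, for some $C>0$ and a dimensional constant $c_n$, one of the following holds outside a compact set:
\be\label{nlin}
C^{-1}r^{-1}\leq R\leq c_n|\Rm|\leq Cr^{-1};
\ee
\be\label{nexp}
C^{-1}e^{-r}\leq R\leq c_n|\Rm|\leq Ce^{-r}.
\ee
\end{thm}

In \cite[Remark 1.5]{ChanZhu} this is obtained under the additional hypothesis $|\Ric|\leq A_0R$, which here becomes part of the conclusion. Related results under faster decay of the Ricci tensor are in \cite{ChanHsiao, Hsiao}. In particular we recover the second dichotomy of Chan-Zhu.

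\begin{cor}\cite[Theorem 1.4]{ChanZhu}\label{ricpos}
Theorem \ref{ndim} remains true if the properness of $f$ is replaced by the condition that $\Ric\geq0$ outside a compact set.
\end{cor}

Several ingredients come from earlier work. Barriers built from the potential function were used in \cite{CLY, Deruelle, MSW, Chan}, and the closest precedent for Lemma \ref{max} is \cite[Proposition 1]{Chan}, which assumes smallness at infinity. The diameter bound for the level sets (Lemma \ref{diam}) is due to Deng-Zhu \cite{DZ1, DZ2}. We only need it for the ambient distance, and we prove it by the distance distortion argument of Hamilton \cite[Section 17]{Hamilton} and Perelman \cite[Lemma 8.3]{Perelman}. Lemma \ref{harnack} is an effective version of a statement proved by compactness in \cite{DZ1} and \cite[Lemma 3.4]{ChanZhu}. For noncollapsed solitons, Chan-Chow-Ma-Zhang \cite{CCMZ} have bounded $R$ from below by a different heat kernel method. The idea of integrating $|\Rm|$ along the gradient flow, used at the end of the proof of Theorem \ref{ndim}, is taken from \cite{ChanZhu}.

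Section 2 collects standard facts about steady solitons and the heat semigroup. Theorem \ref{4dim} is proved in Section 3, and Theorem \ref{ndim} and Corollary \ref{ricpos} in Section 4. The appendix contains the proof of Chan's estimate.

\section{Preliminaries}

Let $(M^n,g,f)$ be a complete non Ricci flat steady gradient Ricci soliton. It is noncompact, and $R>0$ by \cite{Chen} and the strong maximum principle. Put $v:=-f$ and $\D:=\Delta-\na_{\na f}$. With the normalization \eqref{normalization}, the basic identities are (see \cite{Hamilton, Chowetal})
\be\label{identities}
\na^2v=\Ric,\qquad|\na v|^2=1-R,\qquad\D v=1,\qquad\D R=-2|\Ric|^2.
\ee
In particular $|\na v|\leq1$, so that
\be\label{v<r}
v\leq r+v(p_0).
\ee
The letters $c,C$ denote positive constants depending on the soliton, and $c_n$ denotes dimensional constants. Since $R>0$, the function $|\Rm|$ is positive and smooth. The standard equations $\D R_{ij}=-2R_{iklj}R_{kl}$ and $\D\Rm=\Rm*\Rm$, with Kato's inequality, give
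\be\label{bochner}
\D|\Ric|^2\geq2|\na\Ric|^2-4|\Rm||\Ric|^2,\qquad\D|\Rm|\geq-c_n|\Rm|^2.
\ee
These two inequalities are used only in Section 4 and in the appendix.

From now on, except in the proof of Corollary \ref{ricpos}, \emph{we assume that $f$ is proper and $R\to0$ at infinity}. After adding a constant to $f$ we have $v\geq10$. By \eqref{v<r}, an upper bound by a multiple of $(r+1)^{-1}$ implies an upper bound by a multiple of $v^{-1}$. Fix $a_0>\min v$ such that $R\leq\frac12$ on $\{v\geq a_0\}$, and on this set let
\[
X:=\frac{\na v}{|\na v|^2}.
\]
The level sets $\Sigma_\tau:=\{v=\tau\}$ are compact, and each integral curve of $X$, parametrized by the value of $v$, meets every $\Sigma_\tau$ with $\tau\geq a_0$.

\begin{lma}\cite{CLY, Chan}\label{lower}
We have $R\geq e^{-v}$ on $M$. If moreover $R\leq Ce^{-v}$, then $|v-r|$ is bounded.
\end{lma}

\begin{proof}
Let $b=e^{-v}+e^{-2v}$. By \eqref{identities}, $\D b=e^{-2v}(2-4R-Re^v)$, which is positive wherever $R<b$ because $v\geq10$. Since $\D R\leq0$, the function $R-b$ has no negative minimum. It tends to zero at infinity, so $R\geq b$.

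For the second assertion, note that $|X|=(1-R)^{-1/2}\leq1+R\leq1+Ce^{-v}$. Hence the integral curve of $X$ from $\Sigma_{a_0}$ to a point $x$ has length at most $v(x)+C$. Thus $r\leq v+C$, and \eqref{v<r} is the opposite inequality.
\end{proof}

Let $P_s=e^{s\D}$, $s\geq0$, be the heat semigroup of $\D$. It preserves inequalities between bounded functions. The associated diffusion does not explode, because $v$ is proper and $\D v=1$. Therefore Dynkin's formula
\be\label{dynkin}
P_su=u+\int_0^sP_\sigma(\D u)\,d\sigma
\ee
holds for every smooth $u$ such that $u$ and $\D u$ are bounded. For $k=2,3$ we have $\D v^{-k}=kv^{-k-2}\big((k+1)|\na v|^2-v\big)\leq0$, and so
\be\label{powers}
P_s(v^{-k})\leq v^{-k}.
\ee
We shall use the following case of Wang's Harnack inequality (see also \cite[Section 5.6]{BGL}).

\begin{thm}\cite{Wang}\label{wang}
On a complete Riemannian manifold with $\Ric+\na^2f\geq0$, every bounded continuous function $u\geq0$ satisfies
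\[
(P_su)^2(y)\leq e^{d(x,y)^2/(2s)}\,P_s(u^2)(x)\qquad\text{for all }x,y\in M\text{ and }s>0.
\]
\end{thm}

We recall that this is a quick consequence of the Bakry-\'Emery estimate $|\na P_su|\leq P_s|\na u|$. Let $\gamma:[0,s]\to M$ be a geodesic from $y$ to $x$ of length $d=d(x,y)$, and put $U=P_{s-\sigma}u$ and $\Phi(\sigma)=P_\sigma(U^2)(\gamma(\sigma))$. Then
\[
\Phi'\geq P_\sigma\Big(2|\na U|^2-\frac{2d}{s}U|\na U|\Big)(\gamma(\sigma))\geq-\frac{d^2}{2s^2}\Phi,
\]
and one integrates over $[0,s]$.

\section{Curvature decay}

Theorem \ref{4dim} rests on the following dichotomy for the scalar curvature, valid in every dimension.

\begin{prop}\label{key}
Let $(M^n,g,f)$ be a complete non Ricci flat steady gradient Ricci soliton with $f$ proper. Assume that, for some constants $A_0$ and $A_1$,
\[
|\Ric|\leq A_0R\quad\text{and}\quad R\leq A_1(r+1)^{-1}\quad\text{on }M.
\]
Then either $R\leq Ce^{-v}$ on $M$, or $R\geq cv^{-1}$ on $M$.
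\end{prop}

We first prove the dichotomy for the maximum over the level sets. No rate of decay is needed for this.

\begin{lma}\label{max}
Let $u\geq0$ be a smooth function on $M$ which tends to zero at infinity and satisfies $\D u\geq-Ku^2$ for a constant $K>0$. Then either $u\leq Ce^{-v}$ on $M$, or $\max_{\Sigma_\tau}u\geq c/\tau$ for all large $\tau$.
\end{lma}

\begin{proof}
Replacing $u$ by $2Ku$, we may assume that $K=\frac12$. Choose $a\geq a_0$ so that $u\leq\frac18$ on $\{v\geq a\}$, and on this set consider
\[
z:=\frac{1}{1+e^{v-a}}\leq\frac12.
\]
As a function of $v$ it satisfies $z'=-z(1-z)$ and $z''=z(1-z)(1-2z)\geq0$. Hence
\[
\D z=z'+z''|\na v|^2\leq z'+z''=-2z^2(1-z)\leq-z^2.
\]
The function $w:=u-z$ is negative on $\Sigma_a$, and
\be\label{w}
\D w\geq-\tfrac12(w+z)^2+z^2\geq-w^2.
\ee
If $w\leq0$ on $\{v\geq a\}$, the first alternative holds.

Otherwise, pick a point $x_0$ in the open set $\Omega:=\{v>a,\ w>0\}$, and define on $\Omega$
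\[
h:=\frac1w-2v.
\]
At a critical point of $h$ we have $|\na(1/w)|=2|\na v|\leq2$. By \eqref{w} and $w<\frac18$, at such a point
\[
\D h=-\frac{\D w}{w^2}+2w\Big|\na\frac1w\Big|^2-2\leq1+8w-2<0.
\]
So $h$ has no local minimum in $\Omega$. Let $\tau>v(x_0)$. Since $w=0$ on $\partial\Omega$ and $\{v\leq\tau\}$ is compact, $h$ attains its minimum over $\Omega\cap\{v\leq\tau\}$ at some point $y$, which must therefore lie on $\Sigma_\tau$. The inequality $h(y)\leq h(x_0)$ gives
\[
u(y)>w(y)\geq\frac{1}{2\tau+h(x_0)}.
\]
This is the second alternative.
\end{proof}

To pass from the maximum to the minimum, we need to know that the points of a level set are not too far apart.

\begin{lma}\cite{DZ1, DZ2}\label{diam}
If $|\Ric|\leq A/v$ on $M$, then there is $D>0$ such that $d(x,y)\leq D\sqrt\tau$ for all $\tau\geq a_0$ and $x,y\in\Sigma_\tau$.
\end{lma}

\begin{proof}
Suppose $x\neq y$. For $t\in[a_0,\tau]$, let $x_t,y_t\in\Sigma_t$ lie on the integral curves of $X$ through $x,y$. The function $L(t)=d(x_t,y_t)$ is Lipschitz. Let $\gamma:[0,L]\to M$ be a unit speed minimizing geodesic from $x_t$ to $y_t$. Since $\na^2v=\Ric$ and $|X-\na v|=R/|\na v|\leq C/v$, the first variation formula gives, for almost every $t$,
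\[
L'(t)\leq\la X,\gamma'\ra\Big|_0^L\leq\int_0^L\Ric(\gamma',\gamma')\,d\sigma+\frac Ct.
\]
Let $\zeta(\sigma)=\min\{1,\sigma/\sqrt t,(L-\sigma)/\sqrt t\}$. Both $\zeta'$ and $1-\zeta^2$ vanish unless $\sigma$ is within $\sqrt t$ of an endpoint, and there $v\geq t-\sqrt t\geq t/2$. By the second variation formula,
\[
\int_0^L\Ric(\gamma',\gamma')\leq(n-1)\int_0^L(\zeta')^2+\int_0^L(1-\zeta^2)\Ric(\gamma',\gamma')\leq\frac{2(n-1)+4A}{\sqrt t}.
\]
Thus $L'(t)\leq C/\sqrt t$. As $\Sigma_{a_0}$ is compact, $L(a_0)\leq C$, and the lemma follows by integration.
\end{proof}

\begin{lma}\label{harnack}
If $|\Ric|\leq A/v$ on $M$, then for all $\tau\geq a_0$ and $x,y\in\Sigma_\tau$,
\[
\tau R(x)\geq F\big(\tau R(y)\big),\qquad\text{where}\quad F(\eta):=\frac{\eta^3}{16nA^2}\,e^{-4A^2D^2/\eta}.
\]
\end{lma}

All that will matter is that $F$ is positive and increasing on $(0,\infty)$ and does not depend on $\tau$.

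\begin{proof}
By \eqref{identities} and \eqref{dynkin},
\be\label{duhamel}
R=P_sR+2\int_0^sP_\sigma\big(|\Ric|^2\big)\,d\sigma.
\ee
We evaluate this identity first at $y$ and then at $x$. Put $\eta=\tau R(y)$ and $s_0=\eta\tau/(4A^2)$. By \eqref{powers}, $P_\sigma(|\Ric|^2)\leq A^2v^{-2}$. Hence
\[
P_sR(y)\geq\frac\eta\tau-\frac{2A^2s}{\tau^2}\geq\frac{\eta}{2\tau}\qquad\text{for }0\leq s\leq s_0.
\]
At $x$ we drop the term $P_sR\geq0$ and use $|\Ric|^2\geq R^2/n$. Theorem \ref{wang} and Lemma \ref{diam} then give
\[
R(x)\geq\frac2n\int_{s_0/2}^{s_0}P_s(R^2)(x)\,ds\geq\frac2n\,e^{-D^2\tau/s_0}\int_{s_0/2}^{s_0}(P_sR)^2(y)\,ds\geq\frac{s_0\eta^2}{4n\tau^2}\,e^{-D^2\tau/s_0}=\frac{F(\eta)}{\tau}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{key}}]
Since $\D R\geq-2A_0^2R^2$, Lemma \ref{max} applies to $u=R$. So either $R\leq Ce^{-v}$, or $\tau\max_{\Sigma_\tau}R\geq c$ for all large $\tau$. The hypotheses imply $|\Ric|\leq A/v$ for some $A$. In the second case, Lemma \ref{harnack} therefore gives $vR\geq F(c)$ outside a compact set, and $vR$ is positive everywhere.
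\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{4dim}}]
By Chan's estimate (Theorem \ref{chan}), $|\Rm|$ is comparable to $R$ on $M$, so Proposition \ref{key} applies. If $R\geq c/v$, then \eqref{v<r} and the assumed upper bound for $R$ give \eqref{4lin}. If $R\leq Ce^{-v}$, then Lemma \ref{lower} gives \eqref{4exp}.
\end{proof}

\section{Proof of Theorem \ref{ndim}}

In this section $A$ is a constant such that $|\Rm|\leq A/v$ and $|\Ric|\leq A/v$ on $M$. We no longer know in advance that $R$ controls the full curvature, and the following estimates serve as a substitute.

\begin{lma}\label{derivatives}
For every integer $k\geq0$ there is a constant $C_k$ such that
\be\label{shi}
|\na^k\Rm|\leq C_kv^{-1-k/2}.
\ee
Moreover,
\be\label{transport}
\big|\la\na v,\na|\Rm|\ra\big|\leq c_n\big(|\na^2\Ric|+|\Rm||\Ric|\big),
\ee
\be\label{ricbyR}
\big(v|\Ric|\big)^4\leq4A^3\,vR.
\ee
\end{lma}

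\begin{proof}
Let $\varphi_t$ be the flow of $\na f$, so that $g(t)=\varphi_t^*g$ solves the Ricci flow. For $t\leq0$ we have $v\circ\varphi_t\geq v$. Thus if $v(x)=\tau$, the curvature of $g(t)$ is at most $2A/\tau$ on $B_g(x,\sqrt\tau)\times[-\tau,0]$, and \eqref{shi} is Shi's local derivative estimate (see \cite{CLN}) on this parabolic ball.

Under the variation $\partial_tg=-2\Ric$, the derivative $\partial_t\Rm$ is a sum of components of $\na^2\Ric$ and terms of the form $\Rm*\Ric$. Differentiating $|\Rm(g(t))|_{g(t)}=|\Rm|\circ\varphi_t$ at $t=0$ gives \eqref{transport}.

Finally, $\D|\Ric|^2$ is bounded by \eqref{shi}, and it is at least $-4A^3v^{-3}$ by \eqref{bochner}. So \eqref{dynkin} and \eqref{powers} give $P_\sigma(|\Ric|^2)\geq|\Ric|^2-4A^3\sigma v^{-3}$. Inserting this in \eqref{duhamel}, we find
\[
R\geq2s|\Ric|^2-4A^3s^2v^{-3}\qquad\text{for all }s\geq0.
\]
At a given point, the choice $s=v^3|\Ric|^2/(4A^3)$ yields \eqref{ricbyR}.
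\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{ndim}}]
By \eqref{bochner}, Lemma \ref{max} applies to $u=|\Rm|$. If $|\Rm|\leq Ce^{-v}$, then \eqref{nexp} follows from Lemma \ref{lower}. Otherwise there is $c_0>0$ such that
\be\label{maxRm}
\max_{\Sigma_\tau}|\Rm|\geq c_0/\tau\qquad\text{for all large }\tau.
\ee
We show that in this case $\inf_MvR>0$, which gives \eqref{nlin}.

Let $m(\tau)=\min_{\Sigma_\tau}R$. Since $\D R<0$, this is also the minimum of $R$ on $\{v\leq\tau\}$, so $m$ is nonincreasing. Suppose that $\tau_im(\tau_i)\to0$ for some $\tau_i\to\infty$. Fix $\Lambda>2+2A/c_0$ and put
\[
\Omega_i=\{\tau_i\leq v\leq2\Lambda\tau_i\},\qquad\Omega_i'=\{2\tau_i\leq v\leq\Lambda\tau_i\}.
\]
By Lemma \ref{harnack}, $F(vR)\leq2\Lambda\tau_im(\tau_i)$ on $\Omega_i$. Hence $\sup_{\Omega_i}vR\to0$, and $\sup_{\Omega_i}|\Ric|=o(\tau_i^{-1})$ by \eqref{ricbyR}.

For a tensor $T$ and $\delta>0$, Taylor's formula along the geodesics issuing from $x$ gives
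\[
|\na T|(x)\leq c_n\Big(\delta^{-1}\sup_{B(x,\delta)}|T|+\delta\sup_{B(x,\delta)}|\na^2T|\Big).
\]
We use this with $\delta=\theta\sqrt{\tau_i}$ and \eqref{shi}, letting first $i\to\infty$ and then $\theta\to0$. Note that the $2\sqrt{\tau_i}$-neighborhood of $\Omega_i'$ lies in $\Omega_i$. Taking $T=\Ric$, we get $|\na\Ric|=o(\tau_i^{-3/2})$ uniformly on the $\sqrt{\tau_i}$-neighborhood of $\Omega_i'$. Taking $T=\na\Ric$, we then get $|\na^2\Ric|=o(\tau_i^{-2})$ uniformly on $\Omega_i'$.

By \eqref{transport}, the derivative of $|\Rm|$ along $X$ is therefore $o(\tau_i^{-2})$ on $\Omega_i'$. Follow the integral curve of $X$ from a maximum point of $|\Rm|$ on $\Sigma_{2\tau_i}$ to $\Sigma_{\Lambda\tau_i}$. With \eqref{maxRm}, we obtain
\[
\frac{c_0}{2\tau_i}\leq\frac{A}{\Lambda\tau_i}+o(\tau_i^{-1}),
\]
which contradicts the choice of $\Lambda$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{ricpos}}]
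It suffices to show that $f$ is proper. This is contained in \cite[Proposition 1]{Chan2}, whose argument we recall. Choose a nonempty compact set $E$ outside which $\Ric\geq0$ and $R\leq\frac12$, and follow the integral curve of $\na f$ from a point $x\notin E$. Until the curve meets $E$, the function $v$ decreases at rate at least $\frac12$, and $R$ does not decrease, since $\la\na R,\na f\ra=2\Ric(\na f,\na f)$. The set $\{R\geq R(x)\}$ is compact, so $v$ is bounded on it, and the curve must reach $E$. Its speed is at most $1$, and hence $v(x)\geq\min_Ev+\frac12d(x,E)$.
\end{proof}

\appendix

\section{The curvature estimate in dimension four}

The following theorem is due to Chan, who proved it without assuming that $f$ is proper. We give a condensed version of the method of Munteanu-Wang \cite{MW}, Cao-Cui \cite{CaoCui} and Chan \cite{Chan}, in the case we need.

\begin{thm}\cite[Theorem 3]{Chan}\label{chan}
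Let $(M^4,g,f)$ be a complete non Ricci flat steady gradient Ricci soliton with $f$ proper and $R\to0$ at infinity. Then $|\Rm|\leq CR$ on $M$.
\end{thm}

\begin{proof}
At a point where $R\leq\frac12$, take an orthonormal frame with $e_4=\na v/|\na v|$. The Ricci identity applied to $\na^2v=\Ric$ gives $|R_{ijk4}|\leq2|\na\Ric|/|\na v|$. The remaining components form an algebraic curvature tensor on the three dimensional space $e_4^\perp$, so they are determined linearly by their contraction $R_{ab}-R_{a44b}$. Hence, for a universal constant $B\geq1$,
\be\label{mw}
|\Rm|^2\leq B\big(|\Ric|^2+|\na\Ric|^2\big)\qquad\text{on }\{R\leq\tfrac12\}.
\ee

Let $\ve=1/(24B+3)$, $\rho=R+\ve$, $\phi=(\ve/\rho)^{1/3}$ and $W=\phi|\Ric|^2$. Then
\[
\D\phi=\phi\Big(\frac{2|\Ric|^2}{3\rho}+\frac{4|\na R|^2}{9\rho^2}\Big),\qquad2\la\na\phi,\na|\Ric|^2\ra\geq-\phi\Big(|\na\Ric|^2+\frac{4|\na R|^2}{9\rho^2}|\Ric|^2\Big).
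\]
Together with \eqref{bochner}, these give
\[
\D W\geq\phi\Big(|\na\Ric|^2-4|\Rm||\Ric|^2+\frac{2}{3\rho}|\Ric|^4\Big).
\]
On $\{R\leq\ve\}$ we have $\frac12\leq\phi\leq1$ and $\frac{2}{3\rho}\geq8B+1$. Using \eqref{mw} and $4|\Rm||\Ric|^2\leq\frac1{2B}|\Rm|^2+8B|\Ric|^4$, we get on this set
\[
\D W\geq\frac1{4B}|\Rm|^2+\frac12|\Ric|^4-|\Ric|^2.
\]

Let $\lambda=4B(c_4+1)$, with $c_4$ as in \eqref{bochner}, and choose $\mu\geq\lambda$ so large that
\[
U:=|\Rm|+\lambda W-\mu R
\]
is negative on the compact set $\{R\geq\ve\}$. Wherever $U>0$, we then have
\[
\D U\geq|\Rm|^2+\frac\lambda2|\Ric|^4\geq\frac{U^2}{4\lambda}.
\]
Suppose $U(x)>0$ for some $x$. For $T>v(x)$ put $b=T-v$. The function $b^2U$ attains a positive maximum over $\{v\leq T\}$ at an interior point. There $\na U=2U\na v/b$, and
\[
0\geq\D(b^2U)=b^2\D U-\big(2b+6|\na v|^2\big)U\geq\frac{b^2U^2}{4\lambda}-(2T+6)U.
\]
It follows that $(T-v(x))^2U(x)\leq4\lambda(2T+6)$, which is false for large $T$. Hence $U\leq0$ on $M$, and $|\Rm|\leq\mu R$.
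\end{proof}

\end{document}
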